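\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,float}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\x}{\bm{x}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bF}{\bm{F}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\title{The Sample Complexity of Sparse Recovery on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
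Let $y$ be a function on the sphere that is close to a combination of $s$ of the first $N$ spherical harmonics. We ask how many point values of $y$ are needed to recover such a combination stably. The best upper bound known to us, $sN^{1/6}\log^4N$, dates from 2012, and it was open whether a power of $N$ is necessary. We show that for every $s\le N$ the number of non-adaptive samples needed is
\[
\min\{s^2,\ sN^{1/6},\ \sqrt{sN}\}
\]
up to logarithmic factors. The upper bound holds with high probability for each fixed $y$. It is attained by a polynomial-time greedy algorithm whose outer loop is modeled on Sliding-OMP, and it does not depend on the dynamic range of the coefficients. The lower bound holds for every sampling distribution and every decoder, even with noise as small as $N^{-100}$. For Hermite expansions the same arguments give the answer $\min\{s^2,\sqrt{sN}\}$.
\end{abstract}

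\section{Introduction}

\subsection{Sparse Recovery on the Sphere}

Fields on the sphere, such as antenna patterns and sound fields, are usually described by spherical harmonics and measured one point at a time. When only a few harmonics are active, one hopes to take far fewer measurements than there are unknown coefficients.

Describe a point of $\Sph$ by its height $z\in[-1,1]$ and its longitude $\varphi$, so that surface measure is $dz\,d\varphi$. Fix $L\ge2$. The $N=L^2$ spherical harmonics of degree less than $L$ are
\[
Y_{\ell,k}(z,\varphi)=\frac{1}{\sqrt{2\pi}}\,p_{\ell,|k|}(z)\,e^{ik\varphi},\qquad |k|\le \ell<L,
\]
where $p_{\ell,k}$ is the associated Legendre function normalized in $L^2[-1,1]$. We also index them by $j\in[N]$ and write $\bY\bu=\sum_ju_jY_j$. For a function $y\in L^2(\Sph)$, let
\[
\sigma_s(y)=\min\{\|y-\bY\bu\|_2:\ \bu\in\C^N\text{ has at most }s\text{ nonzero entries}\}.
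\]
This quantity accounts for both noise and small coefficients. We choose $m$ points, read $y$ at these points, and want an $s$-sparse $\hat\x$ with
\begin{equation}\label{eq-goal}
\|y-\bY\hat\x\|_2\le C\,\sigma_s(y).
\end{equation}
Our goal is to find the smallest $m$ for which this is possible.

\subsection{Preconditioned $\ell_1$ Minimization}

If an orthonormal system is bounded by $K$ on a probability space, then $K^2s\cdot\mathrm{polylog}(N)$ random samples suffice for sparse recovery by $\ell_1$ minimization \cite{RV08,CP11}. Legendre polynomials are not uniformly bounded, but they all peak at $\pm1$, and a single change of measure removes the peaks \cite{RW12}.

Spherical harmonics are harder, because $Y_{\ell,k}$ peaks near a latitude that depends on $k/\ell$. Rauhut and Ward \cite{RW11} obtained $m\asymp sN^{1/4}\log^4N$. Burq, Dyatlov, Ward and Zworski \cite{BDWZ12} found a better sampling measure and obtained $m\asymp sN^{1/6}\log^4N$. Later work carried this bound to the rotation group \cite{BBM20}, or avoided the power of $N$ by assuming sparsity in a different basis \cite{VYW22}. To our knowledge, the bound of \cite{BDWZ12} has not been improved for general $s$-sparse expansions, even for a single fixed signal.

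The only lower bound we know of is the generic one for sparse recovery, of order $s\log(N/s)$ \cite{DIPW10}. This leaves open whether the factor $N^{1/6}$ comes from the problem or from the method, and in particular whether $s\cdot\mathrm{polylog}(N)$ samples suffice.

\subsection{Contributions}

We determine $m$ up to logarithmic factors for all $s$. One step of our upper bound draws on the Sliding-OMP algorithm of Han, Huang, Wang and Zhang \cite{HHWZ22} for super-resolution. It preconditions the dictionary, selects components greedily, and re-estimates all selected components after each selection. The error is then a small multiple of the amplitudes \emph{not yet selected}, so the dynamic range of the signal plays no role. We use this principle to make the upper bound independent of the dynamic range. For the lower bound we use powers of the Fej\'er kernel, which also appear as their preconditioning kernels, to build signals that are hard to find.

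\subsubsection{The Algorithm}

Algorithm~\ref{alg-main} works with an orthonormal system $f_1,\dots,f_N$ on a probability space $(\Omega,\mu)$, $N\ge2$, and with test functions $g_1,\dots,g_N$. We write $\bF\bu=\sum_ju_jf_j$.

\begin{algorithm}[H]
\KwIn{Sparsity $s$; values of $y$ on two independent sample collections $\G,\G'$}
$S\leftarrow\emptyset$\;
\While{$|S|<s$}{
$\bv\leftarrow\mathrm{Sliding}(S,\G)$; leave the loop if $\bv$ vanishes outside $S$\;
List the nonzero values $|v_j|$, $j\notin S$, in decreasing order, and append $0$\;
$Q\leftarrow$ the indices that come before a largest drop between consecutive entries\;
Leave the loop if $|S\cup Q|>s$; otherwise $S\leftarrow S\cup Q$\;
}
\Return $\mathrm{Sliding}(S,\G')$
\caption{Greedy pursuit with sliding}\label{alg-main}
\end{algorithm}

\paragraph{Pre-conditioning Operation:}
On the sphere we set
\begin{equation}\label{eq-weight}
W(z)=\sqrt{1-z^2}\,\big(|z|+L^{-1/2}\big),\qquad Z=\int_{-1}^1\frac{dz}{W(z)}=O(\log N),\qquad d\mu=\frac{dz\,d\varphi}{2\pi ZW(z)}.
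\end{equation}
Multiplication by $\sqrt{2\pi ZW}$ is an isometry from $L^2(\Sph)$ to $L^2(\mu)$. We apply it to $y$ and to the harmonics, and call the resulting system $f_j$. No weight can flatten all the peaks, so we also cut them off in the test functions:
\begin{equation}\label{eq-clip}
g_j=f_j\,\one\{|f_j|^2\le C_1Zs\},
\end{equation}
where $C_1$ is an absolute constant. Residuals are always computed with the uncut functions $f_j$.

\paragraph{Sliding Operation:}
A sample collection $\G$ consists of independent points drawn from $\mu$, arranged in groups $G_0,\dots,G_R$. The group $G_0$ has $m_0$ points. Each other group has $B$ batches of $m_1$ points. With $\Gamma$ as in Definition~\ref{def-energy} below, we take
\begin{equation}\label{eq-params}
R=\lceil\log_5(3N^{12})\rceil,\quad B=\lceil4\ln(4RN^5)\rceil,\quad m_0=\lceil200\,\Gamma\ln N\rceil,\quad m_1=\lceil12800\,\Gamma\rceil .
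\end{equation}
Since the dictionary is discrete, re-estimating the selected components is a least-squares problem. We follow it by $R$ correction rounds. These are steps of iterative hard thresholding \cite{BD09} with median-of-means correlations, as in \cite{LLC19}. Medians of complex numbers are taken separately in the real and imaginary parts.

\begin{algorithm}[H]
\KwIn{A set $S$ with $|S|\le s$; values of $y$ on $\G=(G_0,\dots,G_R)$}
$\bu\leftarrow$ a minimizer of $\sum_{\omega\in G_0}|y(\omega)-\bF\bu(\omega)|^2$ among vectors supported on $S$\;
\For{$i=1,\dots,R$}{
$c_j\leftarrow$ the median, over the batches of $G_i$, of the batch mean of $(y-\bF\bu)\,\overline{g_j}$, for each $j$\;
$\bu\leftarrow$ the vector $\bu+\bc$ with all but its $s$ largest entries set to zero\;
}
\Return $\bu$
\caption{Sliding}\label{alg-sliding}
\end{algorithm}

\subsubsection{Theoretical Results}

For $1\le s\le N$ put
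\[
M(s,N)=\min\{s^2,\ sN^{1/6},\ \sqrt{sN}\}.
\]

\begin{theorem}[Upper bound]\label{thm-upper}
With the preconditioning \eqref{eq-weight}--\eqref{eq-clip}, Algorithm~\ref{alg-main} uses
\[
m=O\big(M(s,N)\log^3N\big)
\]
independent samples from $\mu$. For each fixed $y\in L^2(\Sph)$, with probability at least $1-1/N$ it returns an $s$-sparse $\hat\x$ with $\|y-\bY\hat\x\|_2\le5\,\sigma_s(y)$.
\end{theorem}

In particular, an $s$-sparse expansion is recovered exactly, whatever the sizes of its coefficients. Given the values of the harmonics at the sample points, the algorithm takes $O(sm(N+s^2))$ arithmetic operations.

\begin{theorem}[Lower bound]\label{thm-lower}
For every $A\ge1$ there is $c_A>0$ with the following property. Consider a randomized algorithm that chooses $m$ points without looking at $y$. Suppose that whenever
\[
y=\bY\x+e,\qquad \x\text{ is $s$-sparse},\qquad\|\x\|_2=1,\qquad\max\{\|e\|_2,\sup|e|\}\le N^{-A},
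\]
it returns, with probability at least $2/3$, a function within $L^2$ distance $1/2$ of $\bY\x$. Then
\[
m\ge c_A\,M(s,N)/\log^2N .
\]
For $s\le N^{1/6}$ this holds even if the points are chosen adaptively.
\end{theorem}

An algorithm that achieves \eqref{eq-goal} with probability $2/3$ satisfies this hypothesis for a suitable $A$, even when $C$ is a fixed power of $N$. So the two theorems match.

\begin{corollary}
Up to logarithmic factors, the non-adaptive sample complexity of \eqref{eq-goal} is given by the last column below. In particular, $s\cdot\mathrm{polylog}(N)$ samples do not suffice in general.
\begin{center}
\begin{tabular}{lccc}
\toprule
Sparsity & Earlier lower bound & Earlier upper bound & Sample complexity\\
\midrule
$s\le N^{1/6}$ & $s$ & $sN^{1/6}$ & $s^2$\\
$N^{1/6}\le s\le N^{2/3}$ & $s$ & $sN^{1/6}$ & $sN^{1/6}$\\
$N^{2/3}\le s\le N$ & $s$ & $\min\{sN^{1/6},N\}$ & $\sqrt{sN}$\\
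\bottomrule
\end{tabular}
\end{center}
\end{corollary}

Figure~\ref{fig-sketch} shows how the proofs fit together. They rest on two observations.

\begin{figure}[H]
\centering
\begin{tikzpicture}[box/.style={draw,rounded corners,align=center,text width=3.3cm,font=\footnotesize}]
\node[box] (u) at (0,0) {Theorem~\ref{thm-upper}\\ Upper bound};
\node[box] (g) at (4.3,0.55) {Theorem~\ref{thm-general}\\ General guarantee};
\node[box] (p) at (4.3,-0.55) {Proposition~\ref{prop-peaks}\\ Peaks of the harmonics};
\node[box] (s) at (8.6,0.55) {Propositions~\ref{prop-sliding} and \ref{prop-greedy}\\ Sliding and selection};
\node[box] (a) at (8.6,-0.55) {Lemma~\ref{lem-pointwise}\\ Pointwise bound};
\node[box] (l) at (0,-1.7) {Theorem~\ref{thm-lower}\\ Lower bound};
\node[box] (f) at (4.3,-1.7) {Lemmas~\ref{lem-fejer} and \ref{lem-hide}\\ Concentration and hiding};
\draw[->] (g)--(u); \draw[->] (p)--(u); \draw[->] (s)--(g); \draw[->] (a)--(p); \draw[->] (f)--(l);
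\end{tikzpicture}
\caption{Dependencies among the results}\label{fig-sketch}
\end{figure}

\paragraph{Reusing the Samples:}
A correction round needs samples that are independent of the current estimate. Fresh samples in every round would cost a factor logarithmic in the dynamic range, and would not give exact recovery. Sliding avoids this. Its output depends on the past only through $S$, and its error is $N^{-10}$ times the size of the unselected part of the signal, plus noise. This is accurate enough that $S$ is the set of the $t$ largest coefficients, for some $t$, until we are close to the noise level. There are only $s+1$ such sets, so one sample collection serves for all of them.

\paragraph{Hiding at a Turning Latitude:}
Multiplying a harmonic by a polynomial of degree $n$ in $z$ gives a combination of at most $2n+1$ harmonics. On these harmonics, multiplication by $z$ acts as a tridiagonal matrix whose spectrum ends near the latitude where they peak. A polynomial of degree $n$ can concentrate within $n^{-2}$ of the end of an interval. This gives sparse signals that live on very thin bands of latitude. The band can be moved by changing $k/\ell$, so a sampling scheme has to cover all such bands.

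\subsection{The Truncated Energy Condition}

The upper bound uses only the following property of the dictionary.

\begin{definition}\label{def-energy}
An orthonormal system $f_1,\dots,f_N$ in $L^2(\mu)$ satisfies the \emph{truncated energy condition} $\mathrm{TEC}(s,\Gamma)$ with test functions $g_1,\dots,g_N$ if
\begin{align}
\|f_j-g_j\|_2^2&\le\frac1{900\,s}&&\text{for all }j,\label{eq-tec1}\\
\sum_{j\in S}|g_j(\omega)|^2&\le\Gamma&&\text{for all }\omega\in\Omega\text{ and }|S|\le s.\label{eq-tec2}
\end{align}
\end{definition}

A system bounded by $K$ satisfies it with $\Gamma=sK^2$. The condition is weaker than boundedness in two ways. By \eqref{eq-tec1}, peaks of small mass may be discarded, which gives the bound $s^2$. By \eqref{eq-tec2}, it only matters how many functions are large at the same point, which gives the bound $\sqrt{sN}$. Integrating \eqref{eq-tec2} shows that $\Gamma\ge s/2$.

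\begin{theorem}\label{thm-general}
Under $\mathrm{TEC}(s,\Gamma)$, Algorithm~\ref{alg-main} uses $O(\Gamma\log^2N)$ samples. For each fixed $y\in L^2(\mu)$, with probability at least $1-1/N$ its output $\hat\x$ is $s$-sparse and satisfies
\[
\|y-\bF\hat\x\|_2\le5\min_{\bu\ s\text{-sparse}}\|y-\bF\bu\|_2 .
\]
\end{theorem}

\subsection{Additional Results}

\subsubsection{Hermite Expansions}
Sparse expansions in Hermite polynomials under the Gaussian measure are a standard model in uncertainty quantification. The sampling bounds of \cite{HD15,JNZ17} for them also lose a power of $N$. Multiplying by $e^{-z^2/2}$ turns these expansions into expansions in the orthonormal Hermite functions $h_0,\dots,h_{N-1}$ on $\R$.

\begin{theorem}\label{thm-hermite}
For $h_0,\dots,h_{N-1}$ in $L^2(\R)$, $N\ge2$, Theorem~\ref{thm-upper} (with a different weight) and the non-adaptive part of Theorem~\ref{thm-lower} hold with $M(s,N)$ replaced by $\min\{s^2,\sqrt{sN}\}$.
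\end{theorem}

\subsubsection{Systems with a Bounded Moment}

\begin{corollary}
If $\|f_j\|_{L^p(\mu)}\le\kappa$ for all $j$ and some $p>2$, then the conclusion of Theorem~\ref{thm-general} holds with $O_p\big((\kappa^2s)^{p/(p-2)}\log^2N\big)$ samples.
\end{corollary}

Indeed, take $g_j=f_j\one\{|f_j|\le H\}$ with $H^{p-2}=900s\kappa^p$. Then $\|f_j-g_j\|_2^2\le\kappa^pH^{2-p}$, which gives \eqref{eq-tec1}, and \eqref{eq-tec2} holds with $\Gamma=sH^2$.

\subsection{Organization of the Paper}
Section~\ref{sec-upper} proves Theorems~\ref{thm-general} and \ref{thm-upper}. Section~\ref{sec-lower} proves Theorem~\ref{thm-lower}, and Section~\ref{sec-hermite} treats Hermite expansions. Section~\ref{sec-discuss} covers related work and the questions that remain. A pointwise bound on Legendre functions is proved in the appendix.

\section{Proof of the Upper Bound}\label{sec-upper}

\paragraph{Notation:}
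We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$. Unmarked norms are $L^2$ norms of functions and $\ell_2$ norms of vectors. In Sections~\ref{sec-warmup}--\ref{sec-greedy} we assume $\mathrm{TEC}(s,\Gamma)$ and fix $y$. Let $x_j=\langle y,f_j\rangle$. For the analysis only, number the dictionary so that $|x_1|\ge|x_2|\ge\cdots$. Let $\x_S$ be $\x$ with the entries outside $S$ set to zero, and put
\[
\x^*=\x_{[s]},\qquad\rho(S)=\|y-\bF\x_S\|,\qquad\sigma=\rho([s]).
\]
Since $\rho(S)^2=\|y\|^2-\|\x_S\|^2$, the quantity $\rho(S)$ does not increase as $S$ grows, and $\sigma$ is the best $s$-term error. By Bessel's inequality, $\|\x-\x^*\|\le\sigma$.

\subsection{Warm-Up: One Correction Round}\label{sec-warmup}

\begin{proposition}\label{prop-round}
Fix an $s$-sparse vector $\bu$, and let $\bu^+$ be the result of one round of the loop in Algorithm~\ref{alg-sliding}. With probability at least $1-2Ne^{-B/4}$,
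\[
\|\bu^+-\x^*\|\le\tfrac15\|\bu-\x^*\|+\tfrac{11}5\sigma .
\]
\end{proposition}

\begin{proof}
Let $r=y-\bF\bu$ and $V_j=\int|rg_j|^2d\mu$. A batch mean of $r\overline{g_j}$ has expectation $\langle r,g_j\rangle$. By Chebyshev's inequality, its real part is off by more than $\sqrt{8V_j/m_1}$ with probability at most $1/8$, and so is its imaginary part. By Hoeffding's inequality, each of the two medians is off by more than this amount with probability at most $e^{-2B(3/8)^2}\le e^{-B/4}$. So, with the stated probability,
\[
|c_j-\langle r,g_j\rangle|^2\le16V_j/m_1\qquad\text{for all }j .
\]
Let $|T|\le2s$. By \eqref{eq-tec2}, $\sum_{j\in T}V_j\le2\Gamma\|r\|^2$. By \eqref{eq-tec1}, $\langle r,g_j\rangle$ differs from $\langle r,f_j\rangle=x_j-u_j$ by at most $\|r\|/\sqrt{900s}$. Hence $\bv=\bu+\bc$ satisfies, for all such $T$ at once,
\[
\|(\bv-\x)_T\|\le\Big(\sqrt{32\Gamma/m_1}+\sqrt{2/900}\Big)\|r\|\le\tfrac1{10}\|r\| .
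\]
Take $T=\mathrm{supp}(\bu^+)\cup[s]$. Then $\bu^+$ is a best $s$-sparse approximation of $\bv_T$, so
\[
\|\bu^+-\x^*\|\le2\|\bv_T-\x^*\|\le2\|(\bv-\x)_T\|+2\|\x_T-\x^*\|\le\tfrac15\|r\|+2\sigma .
\]
Finally, $\|r\|\le\|\bu-\x^*\|+\sigma$.
\end{proof}

\begin{remark}
Starting from $\bu=0$, these rounds alone leave an error of up to $5^{-R}\|\x^*\|$. This does not suffice to detect a coefficient smaller than that. The next proposition replaces $\|\x^*\|$ by $\rho(S)$.
\end{remark}

\subsection{Analysis of the Sliding Operation}

We use the matrix Chernoff bound \cite[Theorem~1.1]{Tropp12} in the following form. If $X_1,\dots,X_n$ are independent $d\times d$ Hermitian matrices with $0\preceq X_i\preceq hI$ and $\sum_i\E X_i\succeq\lambda I$, then $\sum_iX_i\succeq\frac\lambda2I$ with probability at least $1-de^{-\lambda/(8h)}$.

\begin{proposition}[Sliding error]\label{prop-sliding}
Fix $S$ with $|S|\le s$. With probability at least $1-2N^{-4}$, the vector $\bv=\mathrm{Sliding}(S,\G)$ satisfies
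\begin{equation}\label{eq-sliding}
\|\bv-\x^*\|\le N^{-10}\rho(S)+3\sigma .
\end{equation}
\end{proposition}

\begin{proof}
Let $\|\cdot\|_{G_0}$ be the root mean square over $G_0$. Put $\bm a(\omega)=(f_j(\omega))_{j\in S}$ and $\bm b(\omega)=(g_j(\omega))_{j\in S}$. If $\|\bm a\|^2>4\Gamma$, then $\|\bm a-\bm b\|\ge\|\bm a\|/2$ by \eqref{eq-tec2}. So \eqref{eq-tec1} gives
\[
\E\big[\|\bm a\|^2\one\{\|\bm a\|^2>4\Gamma\}\big]\le4\,\E\|\bm a-\bm b\|^2\le\tfrac1{225}.
\]
Since $\E\,\bm a\bm a^*=I$, the matrix $X=\bm a\bm a^*\one\{\|\bm a\|^2\le4\Gamma\}$ satisfies $\E X\succeq0.99I$ and $X\preceq4\Gamma I$. The omitted terms are positive semidefinite. By the matrix Chernoff bound,
\begin{equation}\label{eq-lowerisometry}
\|\bF\bu\|_{G_0}\ge\tfrac12\|\bu\|\qquad\text{for all $\bu$ supported on }S,
\end{equation}
except with probability $se^{-m_0/(33\Gamma)}\le N^{-4}/2$. By Markov's inequality, $\|y-\bF\x_S\|_{G_0}\le N^2\rho(S)$ except with probability $N^{-4}$.

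Let $\bu^0$ be the least-squares fit. On $G_0$, the function $\bF(\bu^0-\x_S)$ is an orthogonal projection of $y-\bF\x_S$. Hence \eqref{eq-lowerisometry} gives $\|\bu^0-\x_S\|\le2N^2\rho(S)$. Also $\|\x_S-\x^*\|\le\rho(S)+\sigma\le2\rho(S)$. Therefore
\[
\|\bu^0-\x^*\|\le3N^2\rho(S).
\]
The input to round $i$ is independent of $G_i$. So Proposition~\ref{prop-round} applies in all $R$ rounds, except with probability $2RNe^{-B/4}\le N^{-4}/2$. The final error is at most $5^{-R}\cdot3N^2\rho(S)+\frac{11}4\sigma$, which gives \eqref{eq-sliding}.
\end{proof}

\subsection{Greedy Selection and Proof of Theorem~\ref{thm-general}}\label{sec-greedy}

\begin{proposition}\label{prop-greedy}
Let $S=[t]$ with $0\le t<s$. Suppose that $\rho(S)>N^{10}\sigma$ and that the $s$-sparse vector $\bv$ satisfies \eqref{eq-sliding}. Then Algorithm~\ref{alg-main} does not leave the loop in this pass, and $S\cup Q=[t']$ for some $t<t'\le s$.
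\end{proposition}

\begin{proof}
Write $\rho=\rho(S)$ and $\eta=4N^{-10}\rho$. By \eqref{eq-sliding}, $|v_j-x_j^*|\le\eta$ for all $j$. Moreover,
\[
s|x_{t+1}|^2\ge\sum_{t<j\le s}|x_j|^2=\rho^2-\sigma^2\ge\rho^2/2 ,
\]
so $|x_{t+1}|\ge\rho/N$. Thus the list formed by the algorithm starts at a value of at least $\rho/N-\eta>0$, and it reaches $0$ in at most $s\le N$ steps. Its largest drop is at least $\rho N^{-2}-\eta>2\eta$.

It follows that every $j\in Q$ has $x_j^*\ne0$, and that $|x_j^*|>|x_{j'}^*|$ for all $j'\notin S\cup Q$. So $Q$ is a nonempty initial segment of $\{t+1,\dots,s\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
By \eqref{eq-params}, the number of samples is $2(m_0+RBm_1)=O(\Gamma\log^2N)$.

Except with probability $2sN^{-4}$, the bound \eqref{eq-sliding} holds on $\G$ for each of the deterministic sets $[0]=\emptyset,[1],\dots,[s-1]$. On this event, Proposition~\ref{prop-greedy} shows that the algorithm moves through strictly increasing sets of the form $[t]$ until it reaches one with $\rho([t])\le N^{10}\sigma$. This happens at $t=s$ at the latest. Any later passes can only enlarge the set. So the final set $S$ satisfies $|S|\le s$ and $\rho(S)\le N^{10}\sigma$.

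This set is independent of $\G'$. By Proposition~\ref{prop-sliding}, $\|\hat\x-\x^*\|\le4\sigma$ except with probability $2N^{-4}$, and then $\|y-\bF\hat\x\|\le5\sigma$. The total failure probability is at most $2(N+1)N^{-4}\le1/N$.
\end{proof}

\subsection{Preconditioning the Spherical Harmonics}

For $0\le k\le\ell$ with $\ell\ge1$, define
\begin{equation}\label{eq-abdelta}
\Lambda=\ell(\ell+1),\qquad b=\frac{k^2}\Lambda,\qquad a=\sqrt{1-b},\qquad\delta=\frac14\Big(\frac{a^2b^2}\Lambda\Big)^{1/3}.
\end{equation}
For $\ell=0$ put $a=1$ and $b=\delta=0$. In all cases $a^2\ge1/(\ell+1)$. The function $p_{\ell,k}$ oscillates for $|z|<a$ and decays for $|z|>a$.

\begin{lemma}\label{lem-pointwise}
For all $0\le k\le\ell$ and $|z|<1$, we have $p_{\ell,k}(z)^2\lesssim\big(|a^2-z^2|+\delta\big)^{-1/2}$.
\end{lemma}

Estimates of this type are known; see \cite{Kra08,BDWZ12,CCM19}. Appendix~\ref{app-legendre} gives a complete proof of the uniform version that we need.

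\begin{proposition}\label{prop-peaks}
For $j=(\ell,k)$ with $|k|\le\ell<L$, let $p_j=p_{\ell,|k|}$ and $w_j=Wp_j^2$. For all $u>0$ and $|z|<1$:
\begin{enumerate}
\item[(a)] $\int_{\{w_j>u\}}p_j^2\,dz\lesssim1/u$;
\item[(b)] $w_j(z)\lesssim L^{1/3}$;
\item[(c)] $\#\{j:w_j(z)>u\}\lesssim L^2/u^2+L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $D=a^2-z^2$, and note that $a\ge L^{-1/2}$.

(a) We may assume that $u$ exceeds a large constant. Since $W\le a+|z|$, Lemma~\ref{lem-pointwise} gives
\[
w_j^2\lesssim\frac{a+|z|}{|a-|z||}\le1+\frac{2a}{|a-|z||}.
\]
So $w_j>u$ implies $|a-|z||\lesssim a/u^2$. The integral of $p_j^2\lesssim(a\,|a-|z||)^{-1/2}$ over this set is $O(1/u)$.

(b) We have $1-z^2\le b+|D|$, $z^2+1/L\le2a^2+|D|$, $a^2+b=1$ and $|D|\le1$. Hence
\[
W^2\lesssim(b+|D|)(a^2+|D|)\le a^2b+2|D| .
\]
If $k=0$, this gives $w_j^2\lesssim1$. Otherwise it gives $w_j^2\lesssim1+a^2b/\delta=1+4(a^4b\Lambda)^{1/3}\lesssim L^{2/3}$.

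(c) Let $\zeta=\sqrt{1-z^2}$. Then $W\le2\zeta$ and $|D|=|\zeta^2-b|\ge\zeta\,|\zeta-\sqrt b|$, so $w_j^2\lesssim1/|\zeta-\sqrt b|$. For $\ell\ge1$, the inequality $w_j(z)>u$ therefore confines $|k|=\sqrt{b\Lambda}$ to an interval of length $O(L/u^2)$. Now sum over $\ell<L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-upper}}

We have $|f_j|^2=Zw_j$. By \eqref{eq-clip} and Proposition~\ref{prop-peaks}(a),
\[
\|f_j-g_j\|^2=\int_{\{w_j>C_1s\}}p_j^2\,dz\lesssim\frac1{C_1s},
\]
so \eqref{eq-tec1} holds when $C_1$ is large enough.

Let $|S|\le s$. The sum $\sum_{j\in S}|g_j|^2$ is at most $C_1Zs^2$ by \eqref{eq-clip}, and it is $O(ZsL^{1/3})$ by part (b). By parts (b) and (c), it is also at most
\[
Z\sum_{j\in S}w_j\lesssim Z\int_0^{CL^{1/3}}\min\{s,\ L^2/u^2+L\}\,du\lesssim Z\big(L\sqrt s+L^{4/3}\big).
\]
The term $L^{4/3}$ can be dropped from the minimum of these three bounds. Indeed, if $s\ge L^{2/3}$ it is at most $L\sqrt s$, and otherwise $sL^{1/3}\le L\sqrt s$. So $\mathrm{TEC}(s,\Gamma)$ holds with $\Gamma=O(M(s,N)\log N)$, and Theorem~\ref{thm-general} completes the proof. \qed

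\section{Proof of the Lower Bound}\label{sec-lower}

\subsection{Concentration by Powers of the Fej\'er Kernel}

\begin{lemma}\label{lem-fejer}
Let $(p_\ell)$ be orthonormal functions on an interval with
\[
zp_\ell=\beta_{\ell+1}p_{\ell+1}+\beta_\ell p_{\ell-1}.
\]
Let $n,r\ge1$ be integers and $a>0$. Suppose that $I$ is a block of $7rn$ consecutive indices such that
\begin{equation}\label{eq-block}
\Big(1-\frac1{4n^2}\Big)a\le2\beta_\ell\le a\qquad\text{for all }\ell\in I.
\end{equation}
Then there is a unit vector $P\in\mathrm{span}\{p_\ell:\ell\in I\}$ such that $(1-z/a)^rP$ lies in the same span and
\[
\|(1-z/a)^rP\|\le(4/n^2)^r .
\]
\end{lemma}

\begin{proof}
Let $T$ be the symmetric tridiagonal matrix indexed by $I$, with zero diagonal and $T_{\ell-1,\ell}=\beta_\ell/a$. Its row sums are at most $1$, so its spectrum lies in $[-1,1]$. On coefficient vectors that vanish at both ends of $I$, multiplication by $z/a$ acts as $T$.

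Define a polynomial $K$ of degree $n-1$ by
\[
K(\cos\theta)=\Big(\frac{\sin(n\theta/2)}{n\sin(\theta/2)}\Big)^2=\frac1{n^2}\sum_{|j|<n}(n-|j|)\cos j\theta .
\]
For $t\in[-1,1]$, the first formula gives $K(t)\ge0$ and $(1-t)K(t)\le2/n^2$. The second formula and the inequality $1-\cos j\theta\le j^2(1-\cos\theta)$ give $K(t)\ge1-n^2(1-t)$.

Choose $5n$ consecutive indices with at least $rn$ indices of $I$ on each side of them. Let $\bv$ be the unit vector supported there with entries proportional to $\sin\frac{\pi i}{5n+1}$, $i=1,\dots,5n$. Its entries are nonnegative and $\sum_iv_iv_{i+1}=\cos\frac\pi{5n+1}$. So \eqref{eq-block} gives
\[
\langle\bv,T\bv\rangle\ge\Big(1-\frac1{4n^2}\Big)\cos\frac\pi{5n+1}\ge1-\frac1{2n^2}.
\]
Hence $\langle\bv,K(T)\bv\rangle\ge1/2$. By Jensen's inequality for the spectral measure of $\bv$,
\[
\|K(T)^r\bv\|\ge\langle\bv,K(T)^r\bv\rangle\ge2^{-r}.
\]
On the other hand, $\|(1-T)^rK(T)^r\bv\|\le(2/n^2)^r$.

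Let $P$ have the coefficient vector $K(T)^r\bv/\|K(T)^r\bv\|$. The polynomial $(1-t)^rK(t)^r$ has degree $rn$, and $T^i\bv$ vanishes at both ends of $I$ for $i<rn$. So the coefficient vector of $(1-z/a)^rP$ is obtained from that of $P$ by applying $(1-T)^r$, and the claim follows.
\end{proof}

\subsection{Hiding a Subspace}

\begin{lemma}\label{lem-hide}
Let $E_1,\dots,E_J$ be disjoint measurable sets. Let $V_1,\dots,V_J$ be $q$-dimensional spaces, each contained in the span of at most $s$ dictionary elements. Suppose that for every unit vector $F\in V_i$, the restriction of $F$ to the complement of $E_i$ has $L^2$ norm and supremum at most $N^{-A}$. Then an algorithm as in Theorem~\ref{thm-lower} needs $m\ge qJ/400$ samples. If it is adaptive, it needs $m\ge J/3$.
\end{lemma}

\begin{proof}
Choose $i\in[J]$ uniformly, choose $F$ uniformly from the unit sphere of $V_i$, and let $y=F\one_{E_i}$. This is an allowed input. It suffices to bound the failure probability for each fixed value of the random choices of the algorithm.

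In the non-adaptive case the points are now fixed. Suppose that $m<qJ/400$. With probability at least $9/10$, the set $E_i$ contains at most $q/40$ of the points. For such an $i$, let $\Pi$ be the orthogonal projection of $V_i$ onto the functions in $V_i$ that vanish at these points. Then $\E\|F-\Pi F\|^2\le1/40$, so $\|\Pi F\|^2\ge3/4$ with probability at least $9/10$.

The reflection $F\mapsto F-2\Pi F$ preserves the law of $F$, the event $\|\Pi F\|^2\ge3/4$, and all the observed values. On this event it moves $F$ by at least $\sqrt3>1$, so no output is within $1/2$ of both $F$ and its reflection. The failure probability is therefore at least $\frac12\cdot\frac{81}{100}>\frac13$.

In the adaptive case, run the algorithm on the zero function. Its queries meet at most $m$ of the sets $E_i$. For every other $i$, it gives the same output on $F\one_{E_i}$ and on $-F\one_{E_i}$. So it fails with probability at least $\frac12(1-m/J)$, which forces $m\ge J/3$.
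\end{proof}

\subsection{Proof of Theorem~\ref{thm-lower}}

Set
\[
r=\lceil(A+1)\log_2N\rceil,\qquad n_*=\min\Big\{\frac sr,\ \Big(\frac Lr\Big)^{1/3},\ \frac L{\sqrt s}\Big\},\qquad n=\lfloor n_*/100\rfloor .
\]
Note that $sn_*/r\ge M(s,N)/r^2$, and that $n_*=s/r$ when $s\le N^{1/6}$. So it suffices to prove $m\gtrsim sn_*/r$ for non-adaptive algorithms and $m\gtrsim n_*^2$ for adaptive ones.

If $n=0$, both bounds follow from Lemma~\ref{lem-hide} with $J=1$, $E_1=\Sph$ and $V_1$ spanned by any $s$ harmonics. Assume from now on that $n\ge1$. Then $n\ge n_*/200$, and
\begin{equation}\label{eq-n}
7rn\le s,\qquad rn^3\le10^{-6}L,\qquad n^2\le10^{-4}L^2/s .
\end{equation}

\paragraph{Step 1: many blocks share a turning latitude.}
Fix $a\in[\frac12,\frac35]$ and an integer $k\in[L/4,L/2]$. The functions $p_{\ell,k}$, $\ell\ge k$, satisfy the recurrence of Lemma~\ref{lem-fejer} with $\beta_\ell^2=(\ell^2-k^2)/(4\ell^2-1)$. That is,
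\[
(2\beta_\ell)^2=\chi(\ell),\qquad\chi(t)=1-\frac{k^2-1/4}{t^2-1/4}.
\]
We have $\chi(k)=0$ and $\chi(5k/4)\ge9/25$. For real $t\ge k$ we also have $0<\chi'(t)\le3/t\le12/L$. So $\chi(\ell_*)=a^2$ for some real $\ell_*$ with $k+L/48\le\ell_*\le5k/4<L$. For $\ell_*-L/(192n^2)\le t\le\ell_*$,
\[
a^2\ge\chi(t)\ge a^2-\frac1{16n^2}\ge\Big(1-\frac1{4n^2}\Big)a^2 .
\]
Thus \eqref{eq-block} holds for all integers in this range. The range contains at least
\[
\Big\lfloor\frac L{1344\,rn^3}\Big\rfloor\ge\frac L{2688\,rn^3}
\]
disjoint blocks of length $7rn$. There are at least $L/8$ choices of $k$. By \eqref{eq-n}, the total number of blocks is at least
\[
\frac{L^2}{21504\,rn^3}\ge\frac s{7rn}.
\]

\paragraph{Step 2: a concentrated subspace.}
Choose $q=\lfloor s/(7rn)\rfloor\ge s/(14rn)$ of these blocks. For each of them, take the function $P$ of Lemma~\ref{lem-fejer} and multiply it by $e^{ik\varphi}/\sqrt{2\pi}$, where $k$ is the order of the block. The blocks involve disjoint sets of harmonics, at most $s$ in total. So these $q$ functions are orthonormal, and their products with $(1-z/a)^r$ are orthogonal.

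Let $V_a$ be their span. For every unit vector $F\in V_a$, the function $H=(1-z/a)^rF$ is a combination of harmonics of degree less than $L$, and $\|H\|\le(4/n^2)^r$. The addition theorem gives $\sum_j|Y_j|^2=N/(4\pi)$, so $\sup|H|\le\sqrt N\|H\|$. Outside the band
\[
E_a=\{|1-z/a|\le8/n^2\}
\]
we have $|F|\le(n^2/8)^r|H|$. There, the $L^2$ norm and the supremum of $F$ are both at most $\sqrt N\,2^{-r}\le N^{-A}$.

\paragraph{Step 3: counting the bands.}
The band $E_a$ has half-width at most $4.8/n^2$. So the values $a=\frac12+10i/n^2$, for integers $0\le i\le n^2/100$, give $J\ge n^2/100$ disjoint bands. Lemma~\ref{lem-hide} now gives $m\gtrsim qJ\gtrsim sn/r$ in the non-adaptive case and $m\gtrsim n^2$ in the adaptive case. \qed

\section{Results for Hermite Expansions}\label{sec-hermite}

We use the classical bounds $|h_\ell|\le1$ and, with $\nu=2\ell+1$ and an absolute constant $c>0$ (see \cite{Muc70}),
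\begin{equation}\label{eq-hermite}
h_\ell(z)^2\lesssim\big(|\nu-z^2|+\nu^{1/3}\big)^{-1/2}\quad(z^2\le2\nu),\qquad h_\ell(z)^2\lesssim e^{-cz^2}\quad(z^2>2\nu).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-hermite}]
\textbf{Upper bound.} Take $W(z)=(1+|z|)(1+z^2/N)$, $Z=\int_\R dz/W=O(\log N)$ and $d\mu=dz/(ZW)$. Multiply $y$ and the $h_\ell$ by $\sqrt{ZW}$, and define $g_\ell$ by \eqref{eq-clip}. Let $w_\ell=Wh_\ell^2$ and $a=\sqrt\nu$.

For $z^2>2\nu$, \eqref{eq-hermite} gives $w_\ell\lesssim1$. For $z^2\le2\nu$ we have $W\lesssim a+|z|$ and $h_\ell^2\lesssim|a^2-z^2|^{-1/2}$. These are the only facts used to prove Proposition~\ref{prop-peaks}(a), so \eqref{eq-tec1} holds for large $C_1$.

In the range $z^2\le2\nu$ we also have $W\lesssim\sqrt N$. So for $|S|\le s$,
\[
\sum_{\ell\in S}w_\ell(z)\lesssim s+\sqrt N\sum_{\ell\in S}\big(|2\ell+1-z^2|+1\big)^{-1/2}\lesssim\sqrt{sN}.
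\]
Together with \eqref{eq-clip}, this gives $\mathrm{TEC}(s,\Gamma)$ with $\Gamma=O(\min\{s^2,\sqrt{sN}\}\log N)$. Theorem~\ref{thm-general} applies.

\textbf{Lower bound.} The recurrence of Lemma~\ref{lem-fejer} holds with $2\beta_\ell=\sqrt{2\ell}$. Keep $r$ as before, and put $n_*=\min\{s/r,\sqrt{N/s}\}$ and $n=\lfloor n_*/100\rfloor$. It suffices to show $m\gtrsim sn_*/r$. The case $n=0$ is handled as before, so let $n\ge1$.

For $a\in[\sqrt N,1.1\sqrt N]$, condition \eqref{eq-block} holds when $(1-\frac1{4n^2})\frac{a^2}2\le\ell\le\frac{a^2}2$. This range lies below $N$ and has length at least $N/(8n^2)$. Since $n^2\le N/(8s)$, it contains $q=\lfloor s/(7rn)\rfloor\ge1$ disjoint blocks of length $7rn$.

Step 2 of the previous proof now applies, with $\sum_{\ell<N}h_\ell^2\le N$ in place of the addition theorem. The sets $E_a$ have half-width at most $9\sqrt N/n^2$, so at least $n^2/200$ of them can be chosen disjoint. Lemma~\ref{lem-hide} gives $m\gtrsim qn^2\gtrsim sn_*/r$.
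\end{proof}

\section{Other Related Works \& Discussion}\label{sec-discuss}

\paragraph{Unbounded and heavy-tailed dictionaries}
Variable-density sampling \cite{KW14,HD15} adapts the measure to the envelope $\max_j|f_j|$, and so pays for every peak. The effect of heavy tails on $\ell_1$ minimization is studied in \cite{LM17}. Truncation and median-of-means estimates are standard in heavy-tailed regression \cite{FWZ21,LLC19}, and Proposition~\ref{prop-round} is a routine adaptation of them. What we add for the upper bound is the condition \eqref{eq-tec1}--\eqref{eq-tec2}, its verification with the optimal $\Gamma$ up to logarithms, and the reuse of samples through sliding. Cutting at a gap to remove a dependence on dynamic range has a precedent in matrix completion \cite{HW14}.

\paragraph{Concentration at an edge}
Polynomials of degree $s$, and therefore sums of $s$ closely spaced sinusoids, can concentrate within $s^{-2}$ of an end of an interval \cite{CKPS16}. There the position of the edge is known, and one can sample more densely near it. On the sphere the edge depends on the signal, which is the reason for Theorem~\ref{thm-lower}. Polynomial filters applied through a three-term recurrence are used in \cite{GGRRW20} to design algorithms for sparse Jacobi transforms.

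\paragraph{Limits of the results}
Theorem~\ref{thm-upper} holds for each fixed $y$ with high probability, as is usual for sparse Fourier transforms \cite{PS15}. The guarantee of \cite{BDWZ12} holds for all sparse signals at once. Theorem~\ref{thm-lower} applies to such uniform guarantees too, and shows that the exponent $1/6$ of \cite{BDWZ12} is optimal for $N^{1/6}\le s\le N^{2/3}$. Outside this range we do not determine the uniform sample complexity. Some noise is needed in Theorem~\ref{thm-lower}, since the exact values at $2s$ generic points determine an $s$-sparse expansion.

Three further questions remain. Our upper and lower bounds differ by a factor $\log^5N$. Adaptive sampling may help when $s>N^{1/6}$. Finally, our running time is at least linear in $N$, and we do not know whether time $\mathrm{poly}(s,\log N)$ is possible.

\appendix
\section{Proof of Lemma~\ref{lem-pointwise}}\label{app-legendre}

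The case $\ell=0$ is trivial, so let $\ell\ge1$ and write $p=p_{\ell,k}$. By parity we may assume $z\ge0$. Put $D=a^2-z^2$ and $\tau=\operatorname{artanh}z$, so that $\frac d{d\tau}=(1-z^2)\frac d{dz}$. The Legendre equation becomes
\begin{equation}\label{eq-ode}
p_{\tau\tau}+\Lambda Dp=0 .
\end{equation}

\paragraph{1. Values at the equator.}
Let $\gamma_i=\binom{2i}i4^{-i}\le(2i+1)^{-1/2}$. We use the standard formulas for $p(0)$ and $p'(0)$. If $\ell+k$ is even, then $p'(0)=0$ and
\[
p(0)^2=(\ell+\tfrac12)\,\gamma_{(\ell+k)/2}\,\gamma_{(\ell-k)/2}\le\frac{\ell+1/2}{\sqrt{(\ell+1)^2-k^2}}.
\]
If $\ell+k$ is odd, then $p(0)=0$ and
\[
p'(0)^2=(\ell+\tfrac12)(\ell^2-k^2)\,\gamma_{(\ell+k-1)/2}\,\gamma_{(\ell-k-1)/2}\le(\ell+\tfrac12)\sqrt{\ell^2-k^2}.
\]
Since $\ell^2-k^2\le a^2\Lambda\le(\ell+1)^2-k^2$, in both cases
\begin{equation}\label{eq-equator}
a\,p(0)^2+\frac{p'(0)^2}{a\Lambda}\le\frac{\ell+1/2}{\sqrt\Lambda}\le2 .
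\end{equation}

\paragraph{2. The oscillatory range $0\le z<a$.}
We use Sonin's method \cite[\S7.31]{Sze75}, as in \cite{Kra08}. Let $d\xi=\sqrt{\Lambda D}\,d\tau$ and $U=D^{1/4}p$. Then \eqref{eq-ode} becomes $U_{\xi\xi}+(1+V)U=0$, where
\[
V=\frac1\Lambda\Big(\frac{5D_\tau^2}{16D^3}-\frac{D_{\tau\tau}}{4D^2}\Big)=\frac{(1+\lambda)(2-z^2+5z^2\lambda)}{4\Lambda D},\qquad\lambda=\frac bD .
\]
Here we used $D_\tau=-2z(1-z^2)$, $D_{\tau\tau}=-2(1-3z^2)(1-z^2)$ and $1-z^2=(1+\lambda)D$.

The functions $\lambda$, $(2-z^2)/D$ and $z^2\lambda/D$ are nondecreasing in $z$. So $V$ is positive and nondecreasing, and
\[
\frac d{d\xi}\Big(U^2+\frac{U_\xi^2}{1+V}\Big)=-\frac{U_\xi^2V_\xi}{(1+V)^2}\le0 .
\]
At $z=0$, the sum $U^2+U_\xi^2$ equals the left side of \eqref{eq-equator}. Therefore
\begin{equation}\label{eq-sonin}
U^2+\frac{U_\xi^2}{1+V}\le2,\qquad\text{and in particular}\qquad p^2\le2D^{-1/2}.
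\end{equation}
This proves the lemma for $k=0$, and for $k\ge1$ wherever $D\ge\delta$. Assume from now on that $k\ge1$.

\paragraph{3. The turning range $0\le D\le\delta$.}
We first note that $a^2k\ge1/3$. If $k\ge\ell/2$ this follows from $a^2\ge1/(\ell+1)$, and otherwise from $a^2\ge3/4$. Also $a^4\Lambda\ge1/2$. From \eqref{eq-abdelta} we get
\[
\delta\le\frac b4,\qquad\delta\le\frac{a^2}2,\qquad ab=8\sqrt\Lambda\,\delta^{3/2},\qquad\frac{a^2b}\delta=4(a^2k)^{2/3}\ge1 .
\]
Let $z_1\in(0,a)$ be the point where $D=\delta$. At $z_1$ we have $1+\lambda\le2\lambda$ and $2-z^2+5z^2\lambda\le7a^2\lambda$. Hence $V\le\frac72a^2b^2/(\Lambda\delta^3)=224$, and \eqref{eq-sonin} gives $|U|,|U_\xi|\lesssim1$ at $z_1$. Moreover, at $z_1$,
\[
|(D^{-1/4})_\tau|=\tfrac12z_1(b+\delta)\delta^{-5/4}\le ab\,\delta^{-5/4}=8\sqrt\Lambda\,\delta^{1/4}.
\]
Since $p_\tau=(D^{-1/4})_\tau U+\sqrt\Lambda D^{1/4}U_\xi$, the energy $\mathcal E=p_\tau^2+\Lambda Dp^2$ satisfies $\mathcal E(z_1)\lesssim\Lambda\sqrt\delta$.

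By \eqref{eq-ode}, $d\mathcal E/dz=-2\Lambda zp^2$. Also $\mathcal E\to0$ as $z\to1$, because $p$ is $(1-z^2)^{k/2}$ times a polynomial. Therefore
\begin{equation}\label{eq-energy}
\mathcal E(z)=\Lambda\int_z^12t\,p(t)^2\,dt\lesssim\Lambda\sqrt\delta\qquad\text{for }z\ge z_1 .
\end{equation}
On $[z_1,a]$ we have $D\ge0$, so $|p_\tau|\le\sqrt{\mathcal E}\lesssim\sqrt\Lambda\,\delta^{1/4}$. In the variable $\tau$, this interval has length at most
\[
\frac{a-z_1}b\le\frac\delta{ab}=\frac1{8\sqrt{\Lambda\delta}}.
\]
Since $|p(z_1)|\lesssim\delta^{-1/4}$, we conclude that $|p|\lesssim\delta^{-1/4}$ on $[z_1,a]$.

\paragraph{4. The decaying range $a<z<1$.}
Here $(p^2)_{\tau\tau}=2p_\tau^2-2\Lambda Dp^2\ge0$, and $p^2\to0$ as $\tau\to\infty$. So $p^2$ is nonincreasing, and $p(z)^2\le p(a)^2\lesssim\delta^{-1/2}$. Monotonicity and \eqref{eq-energy} also give
\[
(z^2-a^2)\,p(z)^2\le\int_a^z2t\,p(t)^2\,dt\lesssim\sqrt\delta .
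\]
Hence $p^2\lesssim\min\{\delta^{-1/2},\sqrt\delta/|D|\}\lesssim(|D|+\delta)^{-1/2}$. \qed

\end{document}
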